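\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{Optimal bounds on the volume fractions of two materials in a conducting body from arbitrary boundary measurements}
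\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The volume occupied by one of two known isotropic conductors in a body is bounded in terms of finitely many arbitrary pairs of boundary voltages and fluxes. Explicit bounds are derived that contain the three-dimensional bounds of Kang and Milton and can improve on them by an arbitrarily large factor. The constant in their lower bound is evaluated for every flux. Their question whether every flux derives from two scalar potentials has a positive answer exactly when the boundary has genus zero. All quadratic translations are then combined in one convex problem, whose bounds converge to the true volume of a piecewise regular inclusion as measurements are added. Finally, imposing the translation inequalities at each point, rather than on average, is shown to give the best possible bounds in the limit of vanishing measurement error. No choice of constant translations achieves this for all data.
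\end{abstract}

\noindent Keywords: electrical impedance tomography, size estimation, translation method, homogenization

\section{Introduction}

The volume of an inclusion is among the first things one would like to learn from electrical measurements on the surface of a body. For voltages or fluxes that would produce uniform fields in a homogeneous body, sharp bounds were given by Milton \cite{M12}. They are the counterparts of the classical bounds for composites \cite{HS,LC,MT,T85}, and for small inclusions they become the bounds of Capdeboscq and Vogelius \cite{CV}. For a general measurement, Kang, Seo and Sheen \cite{KSS}, Ikehata \cite{Ik}, and Alessandrini, Rosset and Seo \cite{ARS} estimated the volume by comparing the dissipated power with that of a homogeneous body.

The translation method of Tartar, Murat, Lurie and Cherkaev was applied to general boundary data by Kang, Kim and Milton \cite{KKM} in two dimensions, and by Kang and Milton \cite{KM} in three. It has also been used for elasticity \cite{MN}, together with a splitting of the fields between the phases, and for complex conductivities \cite{KKLLM}. To our knowledge the bounds of \cite{KM} have remained the best ones for real conductivities and several general measurements in three dimensions. They leave three matters unsettled. First, they retain only averages of the fields, so the upper bound need not be small when the inclusion is. Second, the lower bound contains a constant $g$ that was evaluated only for fluxes deriving from two scalar potentials, and it was asked whether every flux is of this kind (see also \cite{M13}). Third, only one translation is used for each bound, and the best bounds that the data allow were not identified.

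In this paper we address all three, for any number of measurements and, apart from the question about $g$, in any dimension $d\ge2$. Sections 2 and 3 give explicit bounds involving an arbitrary harmonic field; an affine field gives those of \cite{KM}. Theorem \ref{thm:flux} evaluates $g$ and answers the question about fluxes. Section 4 shows that the lower bound is attained when the field is uniform in the less conducting phase. Section 5 combines all quadratic translations in a convex problem, whose bounds become exact as measurements are added. The main result is Theorem \ref{thm:opt}, which determines, for every set of data, exactly which volume fractions are compatible with the data to arbitrary accuracy. The extreme values can be approached from the safe side by finitely many convex problems, but in general not by constant translations. The construction behind this theorem rests on the known description of all two-phase composites, and relaxation was introduced into impedance tomography by Kohn and Vogelius \cite{KV}.

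The optimal bounds are the values of a variational problem; we do not have a closed formula for them or a rate for their approximation. We also do not decide whether they are approached by inclusions that reproduce the data with no error at all.

\section{Upper bounds}

\subsection{Derivation of the upper bounds}

Let $\Om\subset\R^d$ be a bounded Lipschitz domain with connected boundary and outward normal $n$, and let $\av{\cdot}$ denote the average over $\Om$. Phase 1 is an arbitrary measurable set with indicator function $\chi$, and phase 2 is the rest of $\Om$. We put
\[
\s=\s_1\chi+\s_2(1-\chi),\qquad \s_1>\s_2>0,\qquad \kappa=\s_1-\s_2,\qquad f_1=\av\chi=1-f_2 .
\]
Let $V=(V_1,\dots,V_N)$ be a row of $H^1$ potentials with $\nabla\cdot\s\nabla V=0$. The fields $E=\nabla V$ and $J=\s E$ are $d\times N$ matrices, with one column for each measurement. The data are
\[
V^0=V|_{\p\Om}\in H^{1/2}(\p\Om)^N,\qquad q=n^TJ\in H^{-1/2}(\p\Om)^N .
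\]
We write $P:P'=\Tr(P^TP')$, and $P_s$, $P_a$ for the symmetric and antisymmetric parts of a square matrix $P$.

For any $N\times d$ matrix $K$ the potentials $VK$ again have known data. In Sections 2--4 we make this replacement and so take $N=d$. Every bound can afterwards be optimized over $K$.

The power $W=\av{E:J}=|\Om|^{-1}\int_{\p\Om}q\cdot V^0$ is known. As in \cite{KM} we use the null Lagrangian $T(P)=(\Tr P)^2-\Tr(P^2)$, whose average on a gradient depends only on the boundary values of the potential. Note that
\[
L(P):=|P|^2+T(P)=(\Tr P)^2+2|P_a|^2 .
\]
Let $U=(U_1,\dots,U_d)$ be any harmonic field in $H^1(\Om)^d$, and define
\begin{equation}\label{Wp}
W^+(U)=W-2\s_2\av{E:\nabla U}+\s_2\av{|\nabla U|^2}+\s_2\av{T(E-\nabla U)} .
\end{equation}
This number is determined by the data, because $\int_\Om E:\nabla U=\int_{\p\Om}V^0\cdot\p_nU$. Since $W=\av{(\s_2+\kappa\chi)|E|^2}$, completing the square gives
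\begin{equation}\label{Wpid}
W^+(U)=\av{\kappa\chi|E|^2+\s_2L(E-\nabla U)} .
\end{equation}
The integrand is nonnegative in phase 2. In phase 1 it is at least $\rho^+(\nabla U)$, where
\begin{equation}\label{rhop}
\rho^+(B)=\min_P\{\kappa|P|^2+\s_2L(P-B)\}
=\frac{\kappa\s_2}{\s_1+(d-1)\s_2}(\Tr B)^2+\frac{2\kappa\s_2}{\s_1+\s_2}|B_a|^2 .
\end{equation}
The minimum is found by treating the trace, the antisymmetric part and the trace free symmetric part of $P$ separately. Since $t\chi\le\chi\rho+(t-\rho)_+$ for all $t$ and $\rho$, we have proved the following.

\begin{Thm}\label{thm:up}
For every harmonic $U$ and every $t>0$,
\begin{equation}\label{up}
\av{\chi\,\rho^+(\nabla U)}\le W^+(U),\qquad
f_1\le\frac1t\Big[W^+(U)+\big\langle(t-\rho^+(\nabla U))_+\big\rangle\Big].
\end{equation}
\end{Thm}

\subsection{Special choices of the harmonic field}

Let $\LL_i$ be the tensor of the quadratic form $\s_i|P|^2+\s_2T(P)$, and let $\LL(x)=\LL_i$ in phase $i$. If $\nabla U=B$ is constant and $\mu=\LL_2B$, the first inequality in \eqref{up} reads
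\[
W+\s_2\av{T(E)}\ge2\mu:\av E-f_1\,\mu:\LL_1^{-1}\mu-f_2\,\mu:\LL_2^{-1}\mu ,
\]
where $\LL_2$ is inverted on its range. Maximizing over $\mu$ gives
\begin{equation}\label{KMup}
W+\s_2\av{T(E)}\ge\av E:\av{\LL^{-1}}^{-1}\av E .
\end{equation}
Taken for all $K$, this is the matrix inequality from which Kang and Milton obtain both their explicit upper bound and their determinant bound.

Now let $U$ be the harmonic extension of $V^0$, the comparison field of \cite{KSS,Ik,ARS}. Then $W^+(U)=W-W_0$ with $W_0=\s_2\av{|\nabla U|^2}$. If $|\nabla\cdot U|\ge m>0$ in $\Om$, we get
\begin{equation}\label{simple}
f_1\le\frac{\s_1+(d-1)\s_2}{\kappa\s_2m^2}\,(W-W_0).
\end{equation}

The gain over \eqref{KMup} can be arbitrarily large. Let $\Om$ be the unit ball in $\R^3$ and $V_i^0=x_i+h_i$, where $h_i\ne0$ is a homogeneous harmonic polynomial of degree $i+1$, small enough that $\nabla\cdot U\ge2$. Dirichlet's principle gives $W-W_0\le\kappa\av{\chi|\nabla U|^2}$. So the right side of \eqref{simple} is at most a fixed multiple of $f_1$.

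On the other hand $\av{\nabla h}=0$. For the potentials $VK$ the left side of \eqref{KMup} is therefore at least
\[
\s_2\av{L((\nabla U)K)}=\s_2L(K)+\s_2\av{L((\nabla h)K)},
\]
whatever the inclusion. The last term is positive definite in $K$. Indeed, if it vanishes and $k_i$ are the rows of $K$, then comparing degrees shows that each rank one matrix $\nabla h_i\otimes k_i$ is symmetric and trace free, so $k_i=0$. The right side of \eqref{KMup} tends to $\s_2L(K)$ as the volume fraction in it tends to zero. Hence there is an $f_0>0$, independent of the inclusion, such that \eqref{KMup} excludes no volume fraction below $f_0$.

\section{Lower bounds}

\subsection{Derivation of the lower bounds}

For currents we use the form
\[
Q(P)=|P_s|^2-\frac{(\Tr P)^2}{d-1}=P:\QQ P,\qquad \QQ P=P_s-\frac{\Tr P}{d-1}I .
\]
For $d=3$ it is half of the form used in \cite{KM}, which comes from \cite{M02}. If $\xi^TP=0$ for some $\xi\ne0$, then $Q(P)\ge0$. To see this, rotate so that $\xi$ is along the last axis; then $p_{dd}=0$ and $|P_s|^2\ge\sum_{i<d}p_{ii}^2\ge(\Tr P)^2/(d-1)$. By Plancherel's theorem, $\int Q(Z)\ge0$ for every divergence free $Z\in L^2(\R^d)$.

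For a flux $q$ with zero integral define
\begin{equation}\label{gamma}
\gamma(q)=\inf\{\av{Q(Z)}:\ Z\in L^2(\Om),\ \nabla\cdot Z=0,\ n^TZ=q\}.
\end{equation}
It is finite, since all these $Z$ have a common divergence free continuation outside $\Om$. The constant $g$ of \cite{KM} is $2\gamma(q)$.

Let $\cZ_0$ be the space of divergence free fields with zero flux. Extension by zero shows that $\av Q\ge0$ on $\cZ_0$, so \eqref{gamma} is a convex problem. The orthogonal complement of $\cZ_0$ consists of the gradients. Thus
\begin{equation}\label{EL}
Z\text{ is a minimizer if and only if }\QQ Z=\nabla w\text{ for some }w\in H^1(\Om)^d,
\end{equation}
and in that case $\gamma(q)=|\Om|^{-1}\int_{\p\Om}q\cdot w$.

For harmonic $U$ put
\begin{equation}\label{Wm}
W^-(U)=W-2\av{J:\nabla U}+\s_1\av{|\nabla U|^2}-\s_1^{-1}\gamma(q-\s_1\p_nU),
\end{equation}
which is again determined by the data. Let $L'(P)=|P|^2-Q(P)=(\Tr P)^2/(d-1)+|P_a|^2$. Using $W=\av{|J|^2/\s}$ and taking $Z=J-\s_1\nabla U$ in \eqref{gamma}, we find
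\begin{equation}\label{Wmid}
W^-(U)\ge\Big\langle\frac{\kappa}{\s_1\s_2}(1-\chi)|J|^2+\frac1{\s_1}L'(J-\s_1\nabla U)\Big\rangle .
\end{equation}
The integrand is nonnegative in phase 1. In phase 2 it is at least $\rho^-(\nabla U)$, where
\begin{equation}\label{rhom}
\rho^-(B)=\min_P\Big\{\frac{\kappa|P|^2}{\s_1\s_2}+\frac{L'(P-\s_1B)}{\s_1}\Big\}
=\frac{\kappa\s_1}{\s_2+(d-1)\s_1}(\Tr B)^2+\kappa|B_a|^2 .
\end{equation}
This gives the counterpart of Theorem \ref{thm:up}.

\begin{Thm}\label{thm:low}
For every harmonic $U$ and every $t>0$,
\begin{equation}\label{low}
\av{(1-\chi)\rho^-(\nabla U)}\le W^-(U),\qquad
f_1\ge1-\frac1t\Big[W^-(U)+\big\langle(t-\rho^-(\nabla U))_+\big\rangle\Big].
\end{equation}
\end{Thm}

If $U$ solves the Neumann problem $\s_1\p_nU=q$, then $W^-(U)=W-\s_1\av{|\nabla U|^2}$ and no knowledge of $\gamma$ is needed. If $d=3$, $\av J=I$ and $U=sx$, then $W^-=W-\gamma(q)/\s_1-9s+9\s_1s^2/2$. Optimizing over $s$ gives
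\[
f_1\ge1-\frac{2\s_1+\s_2}{2\kappa}\Big[1-\frac9{2\s_1W-2\gamma(q)}\Big],
\]
which is the lower bound of \cite{KM} with the exact value of $g$.

\subsection{Evaluation of $\gamma$ for arbitrary fluxes}

In this subsection $d=3$. For a vector $b$ let $[b]$ be the matrix with entries $\epsilon_{klm}b_m$, and put
\[
S(\alpha,\beta)=\nabla\nabla\alpha-(\Delta\alpha)I+[\nabla\beta].
\]
This field is divergence free, and $\QQ S(\alpha,\beta)=\nabla\nabla\alpha$. Kang and Milton asked whether every flux with zero integral can be written as
\begin{equation}\label{rep}
q=n^TS(\alpha,\beta).
\end{equation}
They also allow a constant matrix to be added to $S$, but it can be absorbed in $\alpha$ and $\beta$.

Let $\cN=\{S(\alpha,\beta):\alpha\in H^2_0(\Om),\ \beta\in H^1_0(\Om)\}$. This is a subspace of $\cZ_0$. It is closed, because $|S|^2$ is comparable to $|\nabla\nabla\alpha|^2+|\nabla\beta|^2$ at each point. We claim that
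\begin{equation}\label{korn}
\dist_{L^2}(Z,\cN)^2\le C\int_\Om Q(Z)\qquad\text{for all }Z\in\cZ_0 .
\end{equation}
Extend $Z$ by zero and let $P=\hat Z(\xi)$. In coordinates with $\xi$ along the third axis, the last row of $P$ vanishes and
\[
2Q(P)=|p_{11}-p_{22}|^2+|p_{12}+p_{21}|^2+|p_{13}|^2+|p_{23}|^2 .
\]
This is at least the squared distance of $P$ from the span of $\xi\otimes\xi-|\xi|^2I$ and $[\xi]$. Projecting onto that span for each $\xi$, we obtain $\alpha$ and $\beta$, with $\nabla\nabla\alpha$ and $\nabla\beta$ in $L^2(\R^3)$, such that
\[
\|Z-S(\alpha,\beta)\|^2_{L^2(\R^3)}\le2\int_\Om Q(Z).
\]
Let $\Om'$ be the part of a large ball lying outside $\overline\Om$. It is a connected Lipschitz domain on which $Z=0$. After subtracting an affine function from $\alpha$ and a constant from $\beta$, Poincar\'e's inequality gives
\[
\|\alpha\|^2_{H^2(\Om')}+\|\beta\|^2_{H^1(\Om')}\le C\int_\Om Q(Z).
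\]
Extend the restrictions of $\alpha,\beta$ to $\Om'$ to functions $\tilde\alpha,\tilde\beta$ on $\R^3$ with comparable norms. Then $S(\alpha-\tilde\alpha,\beta-\tilde\beta)$ belongs to $\cN$, and \eqref{korn} follows from the triangle inequality.

For every divergence free $Z$ the field $\QQ Z$ is orthogonal to $\cN$, since $\int_\Om Z:\nabla\nabla\alpha=0$ when $\alpha\in H_0^2(\Om)$. By \eqref{korn}, $\av Q$ is coercive on $\cZ_0\cap\cN^\perp$. The Lax--Milgram theorem now shows that \eqref{gamma} has a minimizer $Z$. It is unique modulo $\cN$, and modulo $\cN$ it depends linearly and continuously on $q$.

By \eqref{EL} we have $\QQ Z=\nabla w$. This matrix is symmetric, so $w$ is curl free, and $Z_s=\nabla w-(\nabla\cdot w)I$ is divergence free. Hence $Z_a=[b]$ is divergence free too, which means that $b$ is curl free. Conversely, any field
\begin{equation}\label{minim}
Z=\nabla w-(\nabla\cdot w)I+[b],\qquad \nabla\times w=\nabla\times b=0,
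\end{equation}
is divergence free and satisfies \eqref{EL}.

If every curl free field in $\Om$ is a gradient, then $Z=S(\alpha,\beta)$ and \eqref{rep} holds. Otherwise take a curl free $b$ that is not a gradient, for instance the gradient of the azimuthal angle in a solid torus. The flux of $[b]$ is not of the form \eqref{rep}. For if it were, $[b]$ and $S(\alpha,\beta)$ would both be minimizers, their difference would lie in $\cN$, and $b$ would be a gradient. Since the first Betti number of $\Om$ is the genus of $\p\Om$, we have proved the following.

\begin{Thm}\label{thm:flux}
Let $d=3$. Every $q\in H^{-1/2}(\p\Om)^3$ with zero integral is the flux of a field \eqref{minim} with $w\in H^1$ and $b\in L^2$, and
\[
\gamma(q)=\frac1{|\Om|}\int_{\p\Om}q\cdot w .
\]
In particular $\gamma$ is a bounded quadratic form. All such $q$ have the form \eqref{rep}, with $\alpha\in H^2(\Om)$ and $\beta\in H^1(\Om)$, if and only if $\p\Om$ has genus zero.
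\end{Thm}

Thus the value of $g$ for the potentials $VK$ is quadratic in $K$, another point left undecided in \cite{KM}. When $\p\Om$ is smooth, \eqref{rep} is a system on the boundary alone. With $\alpha'=\p_n\alpha$, the subscript $\tau$ for tangential quantities and $\mathrm{II}=\nabla_\tau n$, it reads
\[
q\cdot n=-\Delta_\tau\alpha-(\Tr\mathrm{II})\alpha',\qquad
q_\tau=\nabla_\tau\alpha'-\mathrm{II}\,\nabla_\tau\alpha-n\times\nabla_\tau\beta .
\]
Suppose $q$ is smooth and $\alpha'\in H^s(\p\Om)$. The first equation gives $\alpha\in H^{s+2}(\p\Om)$, and the surface divergence and curl of the second give $\alpha',\beta\in H^{s+2}(\p\Om)$. So for smooth $q$ the potentials can be taken smooth.

\section{Attainability of the bounds}

Kang and Milton showed that their determinant bound is attained when the field is uniform in phase 1. The following argument also covers the lower bound, and it needs no regularity or connectedness of the phases.

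Suppose that phase $i$ has positive volume and that $E$ is a constant invertible matrix there. By the choice of $K$ we may assume $E=I$ in phase $i$. Let $j$ be the other phase and $c=\s_i+(d-1)\s_j$. The field
\[
P=J+\s_j\big((\Tr E)I-E^T\big)-cI
\]
is divergence free and vanishes in phase $i$. Throughout $\Om$ we have $P=hI+2\s_jE_a$, where $h=\s_j\Tr E-c$ in phase $j$ and $h=0$ in phase $i$. Taking the divergence twice gives $\Delta h=0$. As $h$ vanishes on a set of positive measure, $h=0$.

It follows that $E_a$ is divergence free. It is also a closed two-form, so its entries are harmonic, and they vanish in phase $i$. Hence
\begin{equation}\label{att}
E_a=0\ \text{ in }\Om,\qquad \s_j\Tr E=c\ \text{ in phase }j,\qquad J=cI+\s_j\big(E-(\Tr E)I\big).
\end{equation}
Take $U=cx/(d\s_j)$. If $i=1$, the integrand of \eqref{Wpid} vanishes in phase 2, and $P=I$ is the minimizer in \eqref{rhop}. If $i=2$, then \eqref{att} shows that $\QQ(J-\s_1\nabla U)=\s_1E$. By \eqref{EL}, equality holds in \eqref{Wmid}. Its integrand vanishes in phase 1, and $P=\s_2I$ is the minimizer in \eqref{rhom}. Choosing $t=\rho^\pm(\nabla U)$, we obtain the following.

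\begin{Thm}\label{thm:att}
If the field is constant and invertible in phase 1, then the upper bound \eqref{up} equals $f_1$ for suitable $K,U,t$. If it is constant and invertible in phase 2, the same is true of the lower bound \eqref{low}. In each case the phase is assumed only to have positive volume.
\end{Thm}

For example, let phase $i$ be an ellipsoid surrounded by the other phase, apply uniform fields at infinity, and let $\Om$ be any body containing the ellipsoid.

\section{Bounds from all quadratic translations}

\subsection{A convex problem}

We return to $N$ measurements, and from now on $E$ and $J$ denote trial fields. Let $\cX$ be the affine space of pairs $(E,J)$ of $L^2$ fields such that $E$ is the gradient of a potential with boundary values $V^0$, and $J$ is divergence free with flux $q$.

Following the idea of splitting in \cite{MN}, we keep track of the field in each phase, but we do so at every point. A \emph{state} consists of a function $0\le\theta\le1$ and fields $F_1,F_2$, with $\theta|F_1|^2+(1-\theta)|F_2|^2$ integrable, such that
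\[
E=\theta F_1+(1-\theta)F_2,\qquad J=\s_1\theta F_1+\s_2(1-\theta)F_2
\]
form a pair in $\cX$. Then
\begin{equation}\label{split}
\kappa\theta F_1=J-\s_2E,\qquad \kappa(1-\theta)F_2=\s_1E-J .
\end{equation}
We therefore identify the state with $(\theta,E,J)$. Convexity and weak convergence refer to these variables. The true configuration is a state with $\theta=\chi$.

A \emph{translation} is a quadratic form $\Phi(E,J)$ on pairs of $d\times N$ matrices such that
\[
\Phi(\xi\otimes a,J)\ge0\ \text{ whenever }\xi\ne0,\ \xi^TJ=0,\qquad
\Phi_i(F):=\Phi(F,\s_iF)\le0\ \text{ for all }F,\ i=1,2 .
\]
Examples are $\Phi_0=-E:J$, the forms $-Ec\cdot Jc$ with $c\in\R^N$, the entries of $\pm(E^TJ)_a$, and
\[
\Phi_K^+=-EK:JK-\s_2T(EK),\qquad \Phi_K^-=-EK:JK+\s_1^{-1}Q(JK).
\]
With $X=F_2-F_1$ and $Y=\s_2F_2-\s_1F_1$, define the defect of a state by
\begin{equation}\label{defect}
\cD_\Phi=\Phi(E,J)-\theta\Phi_1(F_1)-(1-\theta)\Phi_2(F_2)=-\theta(1-\theta)\Phi(X,Y).
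\end{equation}
It vanishes for the true configuration. We shall use three facts.
\begin{itemize}
\item[(a)] $\av{\Phi(E,J)}$ is convex on $\cX$. Indeed, the difference of two pairs in $\cX$ can be extended by zero, and Plancherel's theorem applies.
\item[(b)] If $0\le\varphi\in C_c(\Om)$, then $\av{\varphi\Phi(E,J)}$ is lower semicontinuous along weakly convergent sequences of gradients $E$ and divergence free $J$ in $L^2$. This is Tartar's theorem of compensated compactness \cite{T79}.
\item[(c)] By \eqref{split}, each of $-\theta\Phi_1(F_1)$ and $-(1-\theta)\Phi_2(F_2)$ is a nonnegative quadratic form in $(E,J)$ divided by $\theta$ or $1-\theta$. Its integral against a bounded nonnegative weight is thus convex and weakly lower semicontinuous.
\end{itemize}

Let $\cC$ be the set of states with $\av{\cD_\Phi}\le0$ for every translation $\Phi$. The choice $\Phi_0$ gives
\[
\av{\s_1\theta|F_1|^2+\s_2(1-\theta)|F_2|^2}\le\av{E:J},
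\]
and the right side is fixed by the data. By (a) and (c), $\cC$ is convex and weakly compact. Put
\begin{equation}\label{fpm}
f^-=\min_\cC\av\theta,\qquad f^+=\max_\cC\av\theta .
\end{equation}

Every state in $\cC$ satisfies \eqref{up} and \eqref{low} with $\theta$ in place of $\chi$. For instance, after replacing $V$ by $VK$, the inequality $\av{\cD_{\Phi_K^+}}\le0$ is the same as
\[
W^+(U)\ge\big\langle\theta\,[\kappa|F_1|^2+\s_2L(F_1-\nabla U)]+(1-\theta)\s_2L(F_2-\nabla U)\big\rangle,
\]
and this is at least $\av{\theta\rho^+(\nabla U)}$. The form $\Phi_K^-$ gives the analogue of \eqref{Wmid} in the same way. Moreover, if $f=\av\theta\in(0,1)$, Jensen's inequality gives for any translation
\begin{equation}\label{general}
\inf_\cX\av\Phi\le\frac{\Phi_1(\av{J-\s_2E})}{\kappa^2f}+\frac{\Phi_2(\av{\s_1E-J})}{\kappa^2(1-f)} .
\end{equation}
This is the general translation bound in its split form. It covers, in particular, the other null Lagrangians suggested in \cite{KM}. In summary:

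\begin{Thm}\label{thm:convex}
The values \eqref{fpm} of the two convex problems satisfy $f^-\le f_1\le f^+$. These bounds are at least as tight as \eqref{up}, \eqref{low} and \eqref{general}, for all choices of $K,U,t$ and $\Phi$.
\end{Thm}

\subsection{Many measurements}

Call the configuration \emph{piecewise regular} if $\Om$ is, up to a null set, a finite or countable union of disjoint connected open sets $\Om_1,\Om_2,\dots$, each occupied by one phase, with the following property. Put $\Om_0=\R^d\setminus\overline\Om$. For each $k\ge1$ there is an open ball $\cB_k$ that meets both $\Om_k$ and $\Om_0\cup\dots\cup\Om_{k-1}$, and is covered up to a null set by $\Om_0\cup\dots\cup\Om_k$. Every Lipschitz inclusion compactly contained in $\Om$ is piecewise regular, whatever its components and cavities.

\begin{Thm}\label{thm:many}
Suppose that the configuration is piecewise regular and that $V_1^0,V_2^0,\dots$ span a dense subspace of $H^{1/2}(\p\Om)$. Then the bounds \eqref{fpm} for the first $N$ measurements both tend to $f_1$ as $N\to\infty$.
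\end{Thm}

The proof uses the variational constraints of Berryman and Kohn \cite{BK} and the method of localized potentials \cite{Ge,HU}, applied layer by layer as in \cite{Ga}. Harrach \cite{Ha} obtained a convex formulation for conductivities on a known partition. Here the partition is not used in computing the bounds.

\medskip
\pf Let $u=Vc$ be a combination of the first $N$ true potentials, and take a state in $\cC$. The boundary data give
\[
w:=\av{\s|\nabla u|^2}=\av{Ec\cdot Jc}=\av{Jc\cdot\nabla u}=\av{Ec\cdot\s\nabla u}.
\]
The translation $-Ec\cdot Jc$ gives $\av{\s_1\theta|F_1c|^2+\s_2(1-\theta)|F_2c|^2}\le w$. Applying the Cauchy--Schwarz inequality to the last two expressions for $w$, we get
\[
w\le\av{(\s_1\theta+\s_2(1-\theta))|\nabla u|^2},\qquad
w\le\av{(\theta/\s_1+(1-\theta)/\s_2)\s^2|\nabla u|^2}.
\]
Equivalently, $\av{(\theta-\chi)|\nabla u|^2}\ge0\ge\av{(\theta-\chi)\s^2|\nabla u|^2}$.

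Now let $\theta$ be a weak-$*$ limit of such functions as $N\to\infty$. By density these inequalities hold for every solution $u$ of $\nabla\cdot\s\nabla u=0$. With $m=|\theta-\chi|$ they read
\begin{equation}\label{compare}
\av{\chi m|\nabla u|^2}\le\av{(1-\chi)m|\nabla u|^2}\le(\s_1/\s_2)^2\av{\chi m|\nabla u|^2}.
\end{equation}
It suffices to show that $m=0$. Suppose that $m=0$ on $\Om_1,\dots,\Om_{k-1}$. Let $\cB$ be a ball with $\overline\cB\subset\Om_k$, and let $\Upsilon=\bigcup_{l>k}\Om_l$. By \eqref{compare},
\[
\Big|\int_\cB m\,\p_1u\Big|\le C\|\nabla u\|_{L^2(\Upsilon)}
\]
for all solutions $u$. The Hahn--Banach theorem then gives a field $p\in L^2(\Om)$, orthogonal to all these $\nabla u$, that equals $me_1$ on $\cB$ and vanishes outside $\cB\cup\Upsilon$.

Let $z\in H_0^1(\Om)$ satisfy
\begin{equation}\label{z}
\int_\Om\s\nabla z\cdot\nabla\phi=\int_\Om p\cdot\nabla\phi
\end{equation}
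for all $\phi\in H^1_0(\Om)$. Both sides vanish when $\phi$ is a solution, so \eqref{z} holds for all $\phi\in H^1(\Om)$. Thus $z$, extended by zero, solves the same equation in $\R^d$.

Suppose $z=0$ on $\Om_0,\dots,\Om_{l-1}$, where $l\le k$. On the connected open set $(\Om_l\cup\cB_l)\setminus\overline\cB$ we have $p=0$, and $\s$ is constant wherever $\nabla z\ne0$. So $z$ is harmonic there. It vanishes on an open subset, and hence identically. By induction $z=0$ on $\Om_k\setminus\overline\cB$.

Finally take $\phi\in C_c^\infty(\Om_k)$ equal to $x_1$ on $\cB$. The left side of \eqref{z} is a multiple of $\int_\cB\p_1z=0$, so $\int_\cB m=0$. Hence $m=0$ on $\Om_k$. \qed

\section{The best possible bounds}

\subsection{Pointwise translation inequalities}

Let $\cF$ be the set of all limits of volume fractions of measurable inclusions whose fluxes, for the voltages $V^0$, converge to $q$ in $H^{-1/2}$. It is closed and contains $f_1$. A bound that holds for all inclusions and depends continuously on the flux cannot exclude any point of $\cF$. In this sense $\min\cF$ and $\max\cF$ are the best possible bounds.

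We show that $\cF$ is obtained by imposing $\cD_\Phi\le0$ at each point, and that only the translations $\pm(E^TJ)_a$ and $\Phi_K^\pm$ are needed. By \eqref{defect}, the resulting conditions at a point where $0<\theta<1$ are that $X^TY$ is symmetric and that
\begin{equation}\label{local}
XK:YK\le-\s_2T(XK),\qquad XK:YK\le\s_1^{-1}Q(YK)\qquad\text{for all }K .
\end{equation}
Let $\cC_{\rm loc}$ be the set of states that satisfy these conditions almost everywhere on $\{0<\theta<1\}$.

\begin{Thm}\label{thm:opt}
For any $d\ge2$, any $N\ge1$ and any data,
\[
\cF=\{\av\theta:(\theta,E,J)\in\cC_{\rm loc}\}\subset[f^-,f^+].
\]
\end{Thm}

We use the description of two-phase composites due to Murat and Tartar \cite{MT,T85} and Lurie and Cherkaev \cite{LC}; see \cite[Theorems 2.1.2 and 2.2.13]{Al}. Put
\[
\lambda^+=\theta\s_1+(1-\theta)\s_2,\qquad \lambda^-=\big(\theta/\s_1+(1-\theta)/\s_2\big)^{-1}.
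\]
For $0<\theta<1$ let $G_\theta$ be the set of symmetric matrices $A$ with spectrum in $[\lambda^-,\lambda^+]$ such that
\begin{align}
\Tr(A-\s_2I)^{-1}&\le\frac1{\lambda^--\s_2}+\frac{d-1}{\lambda^+-\s_2},\label{tr1}\\
\Tr(\s_1I-A)^{-1}&\le\frac1{\s_1-\lambda^-}+\frac{d-1}{\s_1-\lambda^+},\label{tr2}
\end{align}
and let $G_0=\{\s_2I\}$, $G_1=\{\s_1I\}$. The result we need is this. If $\theta$ and $A$ are measurable and $A(x)\in G_{\theta(x)}$ almost everywhere, then there are inclusions whose indicator functions converge weakly-$*$ to $\theta$ and whose conductivities H-converge to $A$. Recall that H-convergence is local, and that it implies weak convergence of the fields for fixed boundary voltages.

The link with \eqref{local} is the following lemma, in which $E$ may have any rank.

\begin{Lem}\label{lem}
Let $0<\theta<1$. If $X^TY$ is symmetric and \eqref{local} holds, then $J=AE$ for some $A\in G_\theta$. The matrix $A$ can be chosen as a Borel function of $(\theta,F_1,F_2)$.
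\end{Lem}

\pf Put $Z_1=\s_2X/\kappa$ and $Z_2=-Y/\kappa$. Since $Y=\s_2X-\kappa F_1=\s_1X-\kappa F_2$,
\[
-X^TY=\frac{\kappa^2}{\s_2}Z_1^T(F_1-Z_1)=\frac{\kappa^2}{\s_1}(F_2-Z_2)^TZ_2 .
\]
Taking $K$ of rank one in the first inequality of \eqref{local} shows that this matrix is positive semidefinite. So $\Gamma_i=F_i^TZ_i$ is symmetric and $\Gamma_i\ge Z_i^TZ_i$. The two inequalities \eqref{local} become $F_1K:Z_1K\ge L(Z_1K)$ and $F_2K:Z_2K\ge L'(Z_2K)$. Hence
\begin{equation}\label{ri}
F_iK:Z_iK\ge(\Tr Z_iK)^2/r_i,\qquad r_1=1,\quad r_2=d-1 .
\end{equation}

Let $M_i=Z_i\Gamma_i^\dagger Z_i^T$, where $\dagger$ denotes the Moore--Penrose inverse. From $\Gamma_i\ge Z_i^TZ_i$ we get $M_iF_i=Z_i$ and $M_i^2\le M_i$, so that $0\le M_i\le I$. With $K=\Gamma_i^\dagger Z_i^T$, \eqref{ri} reads $\Tr M_i\ge(\Tr M_i)^2/r_i$. Thus $\Tr M_i\le r_i$.

Define symmetric matrices $A_1$ and $A_2$ by
\begin{align*}
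(A_1-\s_2I)^{-1}&=\frac{I+(1-\theta)\kappa M_1/\s_2}{\theta\kappa}
=\frac{M_1}{\lambda^--\s_2}+\frac{I-M_1}{\lambda^+-\s_2},\\
(\s_1I-A_2)^{-1}&=\frac{I-\theta\kappa(I-M_2)/\s_1}{(1-\theta)\kappa}
=\frac{I-M_2}{\s_1-\lambda^-}+\frac{M_2}{\s_1-\lambda^+}.
\end{align*}
The middle expressions, together with \eqref{split} and $E=F_1+(1-\theta)X=F_2-\theta X$, show that $A_1E=A_2E=J$. The last expressions show that both matrices have spectrum in $[\lambda^-,\lambda^+]$, that $A_1$ satisfies \eqref{tr1}, and that $A_2$ satisfies \eqref{tr2}.

Every $A$ on the segment from $A_1$ to $A_2$ has $AE=J$ and spectrum in $[\lambda^-,\lambda^+]$. It also satisfies at least one of \eqref{tr1} and \eqref{tr2}. Indeed, bound the convex functions $1/(\lambda-\s_2)$ and $1/(\s_1-\lambda)$ by their chords over $[\lambda^-,\lambda^+]$. This gives \eqref{tr1} if $\Tr A\ge\lambda^-+(d-1)\lambda^+$, and \eqref{tr2} in the opposite case.

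The segment is therefore covered by two nonempty closed sets, and they must meet. We take the common point nearest to $A_1$. \qed

\noindent{\it Proof of Theorem \ref{thm:opt}.}
Take a sequence of inclusions as in the definition of $\cF$. Their fields are bounded in $L^2$. A subsequence converges weakly to a triple $(\theta,E,J)$ with $(E,J)\in\cX$, and this triple is a state by (c). The defects vanish along the sequence. By (b) and (c), the limit has $\cD_\Phi\le0$ almost everywhere, for every translation $\Phi$. It therefore lies in $\cC$, and, by using a countable dense set of $K$, in $\cC_{\rm loc}$.

Conversely, take a state in $\cC_{\rm loc}$. By Lemma \ref{lem} and \eqref{split} there is a measurable $A(x)\in G_{\theta(x)}$ with $J=AE$. So the conductivity $A$ reproduces the data.

Let $A^\eta$ be obtained by replacing $A$ with $\s_2I$ in the layer $\dist(x,\p\Om)<\eta$. As $\eta\to0$, the corresponding potentials $V^\eta$ converge strongly in $H^1$, so their fluxes converge to $q$. For fixed $\eta$, take inclusions whose conductivities H-converge to $A$, and remove their parts inside the layer. By locality their potentials $V^{\eta,k}$ converge weakly to $V^\eta$ as $k\to\infty$.

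The difference $V^{\eta,k}-V^\eta$ is harmonic in the layer, vanishes on $\p\Om$, and tends to zero in $L^2$. By Caccioppoli's inequality it tends to zero in $H^1$ near $\p\Om$. Hence the fluxes converge in $H^{-1/2}$. A diagonal sequence shows that $\av\theta\in\cF$. \qed

\subsection{Approximation by convex problems}

The localized constraints are not convex, but they fail to be so essentially in only finitely many directions. Write $z=(E,J)$ and $\|z\|^2=\av{|z|^2}$, and choose $R$ such that $\|z\|\le R$ on $\cC$. Let $(\varphi_k,\Phi^{(k)})$ list all pairs in which the weight comes from a countable dense set of nonnegative functions in $C_c(\Om)$, and the form is an entry of $\pm(E^TJ)_a$ or is $\Phi_K^\pm$ with $K$ rational.

For each $\nu\ge1$ there are a finite rank orthogonal projection $\Pi$ and a number $\mu>0$ such that
\begin{equation}\label{garding}
\av{\varphi_k\Phi^{(k)}(z)}+\|z\|^2/\nu+\mu\|\Pi z\|^2\ge0,\qquad k\le\nu,
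\end{equation}
whenever $z$ is a difference of two pairs in $\cX$. To see this, let $\Pi_l$ be finite rank projections increasing to the identity. If \eqref{garding} failed with $\Pi=\Pi_l$ and $\mu=l$ for every $l$, we would obtain unit vectors $z_l$ with $\Pi_lz_l\to0$. Then $z_l$ tends weakly to zero, while $\av{\varphi_k\Phi^{(k)}(z_l)}<-1/\nu$ for some fixed $k$ along a subsequence. This contradicts (b).

Cover the ball of radius $R$ in the range of $\Pi$ by finitely many balls of radius $(\nu\mu)^{-1/2}$. For each center $a$, let $\cC_{\nu,a}$ be the set of states in $\cC$ such that
\[
\av{\varphi_k\cD_{\Phi^{(k)}}}+\|z\|^2/\nu+\mu\|\Pi z-a\|^2\le(R^2+1)/\nu,\qquad k\le\nu .
\]
By \eqref{garding} and (c), this set is convex and weakly compact. Each state in $\cC\cap\cC_{\rm loc}$ lies in one of these sets, and the proof of Theorem \ref{thm:opt} shows that such states give all of $\cF$. Conversely, by (b) and (c), a weak limit of states taken from these sets as $\nu\to\infty$ lies in $\cC_{\rm loc}$. This proves the following.

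\begin{Thm}\label{thm:approx}
Let $f_\nu^-$ and $f_\nu^+$ be the least and greatest values of $\av\theta$ on the finitely many convex sets $\cC_{\nu,a}$. Then $f_\nu^-\le\min\cF\le f_1\le\max\cF\le f_\nu^+$ for every $\nu$. As $\nu\to\infty$, $f_\nu^-\to\min\cF$ and $f^+_\nu\to\max\cF$.
\end{Thm}

\subsection{Constant translations do not suffice}

We end by showing that $f^+$ can exceed $\max\cF$. Take $d=3$, $N=1$, $\s_1=4$ and $\s_2=1$. Let $\Om$ consist of two unit cubes $C_1,C_2$, joined by a tube of width $\varepsilon$ parallel to the $x_2$ axis. Take the data of the fields $E=e_1$ and $J=ae_1$, where $a=2$ in $C_2$ and $a=1$ elsewhere. These data come from a genuine inclusion: fill $C_2$ with the coated spheres of Hashin and Shtrikman \cite{HS} of effective conductivity 2, and the rest of $\Om$ with phase 2.

When $N=1$, a translation is nonnegative on the cone $E\cdot J=0$. By Finsler's lemma $\Phi\ge t\Phi_0$ for some real $t$, and $\Phi_i\le0$ forces $t\ge0$. Then $\cD_\Phi\le t\cD_{\Phi_0}$ by \eqref{defect}. So a state belongs to $\cC$ as soon as $\av{\cD_{\Phi_0}}\le0$.

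For the fields above, $\cD_{\Phi_0}$ is given in $C_1$ and $C_2$ respectively by
\[
D_1(\theta)=\frac\theta{1-\theta},\qquad D_2(\theta)=\frac4{9\theta(1-\theta)}-2 .
\]
Take $\theta=1/8$ in $C_1$, $\theta=3/5$ in $C_2$ and $\theta=0$ in the tube. The total defect is $1/7-4/27<0$. Hence $\liminf_{\varepsilon\to0}f^+\ge29/80$.

Now take states in $\cC_{\rm loc}$ and let $\varepsilon\to0$. Their energies are bounded, so along a subsequence they converge weakly in each cube. The opening of the tube shrinks to a point, and functions vanishing near a point are dense in $H^1(C_k)$. So the limit in $C_k$ has the data of $E=e_1$, $J=ae_1$ on all of $\p C_k$. By (b) and (c) it satisfies $\cD_{\Phi_0}\le0$ almost everywhere.

Integrating over $C_k$ and using Jensen's inequality gives $D_k(\bar\theta_k)\le0$, where $\bar\theta_k$ is the mean of $\theta$ over $C_k$. Thus $\bar\theta_1=0$ and $\bar\theta_2\le2/3$. It follows that
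\[
\limsup_{\varepsilon\to0}\ \max\cF\le\frac13<\frac{29}{80}.
\]
For small $\varepsilon$, then, all constant translations together give a strictly weaker bound than Theorem \ref{thm:opt}.

\end{document}
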